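\documentclass[reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cu}{\operatorname{curl}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title[Incompressible limit of non-isentropic ideal MHD]
{Incompressible limit of the non-isentropic ideal MHD equations on the whole lifespan of the limit flow}
\author{Claude}
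\date{Autonomous unpublished manuscript}
\keywords{Ideal MHD equations, non-isentropic, incompressible limit, lifespan, norm inflation}
\subjclass[2020]{76W05, 35B40, 35Q35}

\begin{abstract}
We justify the incompressible limit of the non-isentropic ideal magnetohydrodynamic equations in $\R^d$ for large ill-prepared data in $H^s$, for every real $s>d/2+1$. For $d\ge3$ no decay rate is required of the entropy, and for $d=2$ the usual decay condition is weakened. The solutions exist and converge, globally in space, on every compact subinterval of the lifespan of the limit flow. We assume that the derivative of the entropy along the magnetic field is initially bounded in $H^s$, and we prove that this assumption cannot be omitted. In particular, the uniform $H^4$ bound stated by Jiang, Ju and Li fails without it.
\end{abstract}

\maketitle

\section{Introduction}

Smooth flows of an ideal compressible conducting fluid in $\R^d$, $d\ge2$, obey the magnetohydrodynamic (MHD) equations
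\begin{gather*}
D_t\rho+\rho\dv u=0,\qquad \rho D_tu+\nabla p=H\cdot\nabla H-\tfrac12\nabla|H|^2,\\
D_tH-H\cdot\nabla u+H\dv u=0,\qquad \dv H=0,\qquad D_tS=0.
\end{gather*}
Here $D_t=\partial_t+u\cdot\nabla$, and $u,H,p,S$ are the velocity, magnetic field, pressure and entropy. The density is a smooth function $\rho=R(S,p)>0$ with $\partial_pR>0$. Let $\e$ be the Mach number. Put $p=\underline p\,e^{\e q}$, replace $(u,H)$ by $(\e u,\e H)$, and take $\e t$ as the new time. This gives
\begin{align}
&a(S,\e q)D_tq+\e^{-1}\dv u=0,\label{q}\\
&r(S,\e q)D_tu+\e^{-1}\nabla q=\kappa(\e q)\big(H\cdot\nabla H-\tfrac12\nabla|H|^2\big),\label{u}\\
&D_tH-H\cdot\nabla u+H\dv u=0,\qquad\dv H=0,\label{H}\\
&D_tS=0,\label{S}
\end{align}
with $a=p\,\partial_pR/R$, $r=R/p$ and $\kappa=1/p$. We allow $a,r,\kappa$ to be arbitrary smooth positive functions. This includes the system of \cite{JJL}, in which $\kappa\equiv1$. After multiplying $q,H,\e$ by constants we may assume $a(0,0)=r(0,0)=\kappa(0)=1$. We write $a_0(S)=a(S,0)$ and $r_0(S)=r(S,0)$.

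The formal limit as $\e\to0$ is
\begin{equation}\label{lim}
\begin{gathered}
r_0(\bar S)(\partial_tv+v\cdot\nabla v)+\nabla\pi=\bar H\cdot\nabla\bar H,\qquad \dv v=\dv\bar H=0,\\
\partial_t\bar H+v\cdot\nabla\bar H=\bar H\cdot\nabla v,\qquad \partial_t\bar S+v\cdot\nabla\bar S=0.
\end{gathered}
\end{equation}

We first recall what is known. Well-prepared data were treated by Klainerman and Majda \cite{KM} and Schochet \cite{Sc}. For ill-prepared isentropic flows the acoustic operator has constant coefficients. Its dispersion gives convergence \cite{U} and long lifespans \cite{DH}. For large entropy variations the acoustic operator depends on the solution. M\'etivier and Schochet \cite{MS} solved this problem for the Euler equations in $H^s(\R^d)$, with $s>d/2+1$ an integer. They proved convergence in $L^2(0,T;H^{s'}_{\rm loc})$, $s'<s$, for a short time $T$, under the condition
\begin{equation}\label{old}
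|S_0^\e(x)|\le C|x|^{-1-\delta},\qquad|\nabla S_0^\e(x)|\le C|x|^{-2-\delta}.
\end{equation}
Alazard \cite{A05,A06} extended their method to exterior domains and to heat-conducting viscous fluids.

Jiang, Ju and Li \cite[Theorem 1.1]{JJL} stated the corresponding result for \eqref{q}--\eqref{S} in $H^4(\R^d)$, $d=2,3$. The whole-space problem was taken up again by Li and Zhang \cite{LZ} and, with Strichartz estimates, by Meng and Wang \cite{MW}; we have not had access to the full texts of these two papers. Ju, Wang and Zhang \cite{JWZ} treated a half-space with a perfectly conducting wall. They too assume \eqref{old} and obtain local convergence for a short time. They observed that the vorticity estimate calls for extra regularity of $\rho^{-1}H\cdot\nabla S$, and that this quantity is transported by the flow. We use their observation in an essential way.

We prescribe the data
\begin{equation}\label{data}
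(S^\e,q^\e,u^\e,H^\e)|_{t=0}=(S_0^\e,q_0^\e,u_0^\e,H_0^\e),\qquad \dv H_0^\e=0.
\end{equation}
Let $\Pi_S$ be the orthogonal projection of $L^2(r_0(S)dx)$ onto the divergence-free fields. Thus $v=\Pi_Su$ is characterized by $\dv v=0$ and $\cu(r_0(S)v)=\cu(r_0(S)u)$.

\begin{thm}\label{main}
Let $d\ge2$, let $s>d/2+1$ be real, and assume that
\begin{equation}\label{hyp}
\|(S_0^\e,q_0^\e,u_0^\e,H_0^\e)\|_{H^s}+\|H_0^\e\cdot\nabla S_0^\e\|_{H^s}\le M_0 .
\end{equation}

{\rm(i)} There are $T,\e_0,M_1>0$, depending only on $M_0$, such that for $\e\le\e_0$ the problem \eqref{q}--\eqref{S}, \eqref{data} has a unique solution in $C([0,T];H^s)$, and
\begin{equation}\label{bound}
\sup_{0\le t\le T}\|(S^\e,q^\e,u^\e,H^\e,H^\e\cdot\nabla S^\e)(t)\|_{H^s}\le M_1 .
\end{equation}

{\rm(ii)} Assume also that $(S_0^\e,u_0^\e,H_0^\e)\to(S_0,u_0,H_0)$ in $L^2$. If $d=2$, and only then, assume that
\begin{equation}\label{two}
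\nabla^2S_0\in L^{3/2},\qquad S_0=S'+S'',\quad S'\in L^{3/2},\quad S''\in L^\infty,\quad\lim_{|x|\to\infty}|x|S''(x)=0.
\end{equation}
Then \eqref{lim} has a unique maximal solution $(\bar S,v,\bar H)\in C([0,T^*);H^s)$ with data $(S_0,\Pi_{S_0}u_0,H_0)$. For \emph{every} $T<T^*$ there are $\e_0,M_1>0$ for which the conclusions of {\rm(i)} hold on $[0,T]$. With $v^\e=\Pi_{S^\e}u^\e$, we have for all $s'<s$ and $1\le\ell<\infty$
\begin{align}
(S^\e,v^\e,H^\e)&\to(\bar S,v,\bar H)&&\text{in }C([0,T];H^{s'}(\R^d)),\label{slow}\\
(q^\e,u^\e-v^\e)&\to0&&\text{in }L^\ell(0,T;W^{1,\infty}(\R^d)).\label{fast}
\end{align}

{\rm(iii)} If moreover the five functions in \eqref{hyp} converge in $H^s$, then \eqref{slow} holds with $s'=s$.
\end{thm}

The second term in \eqref{hyp} is absent from \cite{JJL}. The next theorem shows that it cannot be dropped. Its hypothesis $r_0'(0)\ne0$ holds for every polytropic gas.

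\begin{thm}\label{counter}
Let $d\ge2$, $k>d/2+2$ and $r_0'(0)\neq0$. There are smooth data \eqref{data} tending to zero in $H^k(\R^d)$, with $S_0^\e$ supported in the unit ball, with the following property. For small $\e$ the solutions belong to $C([0,1];H^k)$, and for all $T\in(0,1]$ and $\sigma\in(k-\frac12,k]$,
\[
\lim_{\e\to0}\int_0^T\|(S^\e,q^\e,u^\e,H^\e)(t)\|_{H^\sigma(\{|x|<3\})}\,dt=\infty .
\]
\end{thm}

Let us outline the proofs. As in \cite{MS}, we differentiate the system only with operators that commute exactly with its singular part. We combine the acoustic operator and $\cu(r_0\,\cdot)$ into one weighted Hodge Laplacian. Its principal symbol is scalar, so it also commutes with the magnetic terms to leading order. Its resolvents give an energy, at any real order $s$, whose growth rate depends only on a $W^{2,\nu}$ norm with $\nu>d$.

We then show that the acoustic waves tend to zero in this norm, in time average. Eigenvalues are excluded by a theorem of Koch and Tataru \cite{KT}. Decay on bounded sets comes from the RAGE theorem, which Feireisl \cite{F} used for incompressible limits. Decay elsewhere comes from a comparison with free waves. The growth rate of the energy is therefore determined by the limit flow, and this gives the lifespan. Theorem \ref{counter} rests on a resonance: a sound wave that crosses entropy oscillations of wavelength about $\e$ drives an Alfv\'en wave.

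\begin{rem}
For $k=4$ and $d=2,3$, the data of Theorem \ref{counter} satisfy the hypotheses of \cite[Theorem 1.1]{JJL}. (We refer to the arXiv version. The entropy at infinity there is necessarily zero, since $S_0^\e\in H^4$.) So the uniform $H^4$ bound stated there is false, and so is the convergence in $L^2(0,T;H^{s'}_{\rm loc})$ for $s'>7/2$. The gap is in the estimate of the term $I_6$ in the vorticity lemma, where fifth derivatives of $r_0$ are discarded.

For $s\ge3$, condition \eqref{old} implies \eqref{two}, because $\|\nabla^2S_0\|_{L^{3/2}}^2\le C\|\nabla S_0\|_{L^{6/5}}\|\nabla^3S_0\|_{L^2}$. Hence all the data of \cite{JJL} are covered by Theorem \ref{main} with $s=3$. If $H_0^\e\cdot\nabla S_0^\e$ is bounded in $H^4$, we may take $s=4$, and every conclusion of \cite[Theorem 1.1]{JJL} follows, now for all $T<T^*$.
\end{rem}

\begin{rem}
When $H=0$, the second term in \eqref{hyp} vanishes. Theorem \ref{main} then improves the whole-space theorem of \cite{MS} for the Euler equations in the Sobolev index, the decay hypothesis, the time interval and the topology of convergence. We do not know whether \eqref{two} can be removed. The spectral theorem we use fails for potentials that are merely in $L^2(\R^2)$, by \cite{IJ}.
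\end{rem}

\emph{Notation.} We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the product and norm of $L^2$, $\|\cdot\|_\sigma$ for the norm of $H^\sigma$, $\|\cdot\|_\infty$ for that of $L^\infty$, and $B_\lambda=\{|x|<\lambda\}$. We set $\cu f=(\partial_if_l-\partial_lf_i)_{i<l}$, so that $\cu^*\cu=\nabla\dv-\Delta$ and $\dv\cu^*=0$. Fix a radial $\varphi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. Put $J_j=\varphi(2^{-j}D)$, $\Delta_0=J_0$ and $\Delta_j=J_j-J_{j-1}$ for $j\ge1$. Fix $\nu\in(d,\infty)$ with $2-d/\nu<s-d/2$, and let $Y=W^{2,\nu}$. Then $H^{s'}\subset Y\subset W^{1,\infty}$ for some $s'<s$, and
\begin{equation}\label{mult}
\|gf\|\le C\|g\|_{L^\nu}\|f\|_1 .
\end{equation}

We use the standard product and composition estimates and two classical facts \cite{Ka,BCD}. First, for fixed $\e$ the symmetric hyperbolic system \eqref{q}--\eqref{S} is locally well posed in $H^s$. The solution continues, and keeps any higher Sobolev regularity, while its $H^s$ norm is bounded. Second, transport by a field in $L^\infty(0,T;H^s)$ is well posed in $H^\sigma$ for $0\le\sigma\le s$. In particular, composition with its flow is bounded on these spaces.

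Section 2 contains the uniform estimates and the proof of Theorem \ref{main}(i). Parts (ii) and (iii) are proved in Section 3, and Theorem \ref{counter} in Section 4.

\section{Uniform estimates}

In this section $\e\in(0,1]$, and we drop the superscript $\e$. Put
\[
\varrho=\exp\int_0^{\e q}a(S,\lambda)\,d\lambda,\qquad b=H/\varrho,\qquad\Theta=b\cdot\nabla S .
\]
The equations give
\begin{equation}\label{ertel}
D_t\varrho=-\varrho\dv u,\qquad D_tb=b\cdot\nabla u,\qquad D_t\Theta=0 .
\end{equation}
Hence, for an $H^s$ solution with data satisfying \eqref{hyp},
\[
V:=(q,u,H,S,\Theta)\in C([0,T];H^s)\cap C^1([0,T];H^{s-1}).
\]
We set $y(t)=\|V(t)\|_Y$.

Call a sequence $\omega=(\omega_j)_{j\ge0}$ \emph{admissible} if $\omega_0=1$ and $2^s\le\omega_{j+1}/\omega_j\le2^{s+1}$. Put $\|f\|_\omega^2=\sum_j\omega_j^2\|\Delta_jf\|^2$. The choice $\omega_j=2^{js}$ gives $H^s$. Other choices are needed only for part (iii), where they are used as in \cite{HS}.

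\begin{thm}\label{apriori}
There are continuous nondecreasing functions $C_*$ and $\Phi$, independent of $\e$, $T$ and $\omega$, with the following property. For each solution as above and each admissible $\omega$ with $2^{-js}\omega_j$ bounded, there is a function $\cE(t)$ such that
\begin{gather}
C_*(y)^{-1}\|V\|_\omega^2\le\cE\le C_*(y)\|V\|_\omega^2,\label{E1}\\
\cE(t)\le\cE(0)\exp\int_0^tC_*(y(\tau))\,d\tau,\label{E2}\\
\|V(t)\|_s\le\Phi(\cE(t))\quad\text{whenever }\e\|q(t)\|_\infty\le1.\label{E3}
\end{gather}
\end{thm}

The functions $a_1=\e^{-1}(a^{-1}-a_0^{-1})$ and $r_1=\e^{-1}(r^{-1}-r_0^{-1})$ are smooth in $(\e,S,q)\in[0,1]\times\R^2$ and vanish at $q=0$. For $f=(f_q,f_u,f_H,f_S,f_\Theta)$ define
\begin{align*}
\cA f&=(a_0^{-1}\dv f_u,\ r_0^{-1}\nabla f_q,\ 0,\ 0,\ 0),\\
\cB f&=\Big(a_1\dv f_u,\ r_1\nabla f_q+\frac\kappa r\Big(\sum_iH_i\nabla f_{H,i}-H\cdot\nabla f_H\Big),\ H\dv f_u-H\cdot\nabla f_u,\ 0,\ 0\Big).
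\end{align*}
With $\cT=D_t+\cB$, the system reads
\begin{equation}\label{sys}
(\cT+\e^{-1}\cA)V=0 .
\end{equation}
We introduce $\cP=\operatorname{diag}(\cP_1,\cP_2,\cP_1I_d,-\Delta,-\Delta)$, where
\[
\cP_1f=-a_0^{-1}\dv(r_0^{-1}\nabla f),\qquad
\cP_2f=-r_0^{-1}\nabla(a_0^{-1}\dv f)+\cu^*\big(a_0^{-1}r_0^{-2}\cu(r_0f)\big).
\]
Expanding,
\begin{equation}\label{P}
\cP=\sum_{|\alpha|\le2}p_\alpha\partial^\alpha=-\Gamma\Delta+\cP',\qquad\Gamma=\operatorname{diag}\big((a_0r_0)^{-1}I_{2d+1},1,1\big).
\end{equation}
For $|\alpha|=1$, $p_\alpha$ has the form $G(S)\nabla S$. The coefficient $p_0$ has the form $G(S)\nabla^2S+G(S)\nabla S\nabla S$ and is nonzero only in the velocity block. Here and below $G$ denotes various smooth functions, which may also depend smoothly on $\e\in[0,1]$. By \eqref{mult}, $\|\cP'f\|\le C(\|S\|_Y)\|f\|_1$.

Fix an integer $m$ with $2m>s+1$. For $j\ge0$ and $h=2^{-j}$ put
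\[
P=h^2\cP,\qquad\cR=(1+P)^{-1},\qquad Q_j=(1-\cR)^m,\qquad\|f\|_{2,h}=\sum_{|\alpha|\le2}h^{|\alpha|}\|\partial^\alpha f\| .
\]
Let $\cZ=C([0,T];H^2)\cap C^1([0,T];H^1)$. Since $s>2$, we have $V\in\cZ$.

\begin{lem}\label{res}
Let $W_0=\operatorname{diag}(a_0,r_0I_d,a_0I_d,1,1)$. The operator $\cP$ with domain $H^2$ is self-adjoint and nonnegative for $\langle W_0\cdot,\cdot\rangle$. The map $1+P:H^1\to H^{-1}$ is invertible, and $\|\cR g\|_{2,h}\le C(\|S\|_Y)\|g\|$. Moreover $\cR$ maps $\cZ$ into itself, and $\cR\cA=\cA\cR$ on $H^1$.
\end{lem}

\begin{proof}
We have $\langle a_0\cP_1f,g\rangle=\langle r_0^{-1}\nabla f,\nabla g\rangle$ and
\[
\langle r_0\cP_2f,g\rangle=\langle a_0^{-1}\dv f,\dv g\rangle+\langle a_0^{-1}r_0^{-2}\cu(r_0f),\cu(r_0g)\rangle .
\]
So the form of $\cP$ is symmetric and nonnegative. By \eqref{P},
\begin{equation}\label{garding}
\langle W_0\cP f,f\rangle\ge c\|\nabla f\|^2-C\|f\|^2 .
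\end{equation}
A convex combination of these two lower bounds gives $\langle W_0(1+P)f,f\rangle\ge c(\|f\|^2+h^2\|\nabla f\|^2)$, so the Lax--Milgram lemma applies. If $g\in L^2$ and $f=\cR g$, then $h^2\Gamma\Delta f=f-g+h^2\cP'f$. This gives the bound on $\cR$ and identifies the domain.

The operator $\cP$ is composed of two derivatives and of multiplications by functions of $S\in C^1([0,T];W^{1,\nu})$. By \eqref{mult}, it is $C^1$ in time as a map $H^1\to H^{-1}$, and continuous in time as a map $H^2\to L^2$. Hence $\cR$ preserves $\cZ$. Finally, $\dv\cu^*=0$ and $\cu\nabla=0$ give
\[
a_0^{-1}\dv\cP_2f=\cP_1(a_0^{-1}\dv f),\qquad\cP_2(r_0^{-1}\nabla f)=r_0^{-1}\nabla\cP_1f .
\]
Thus $\cA\cP=\cP\cA$ as maps $H^2\to H^{-1}$, and the last claim follows.
\end{proof}

The next lemma is where $\Theta$ is needed.

\begin{lem}\label{comm}
Let $Z=(V,\nabla V)$. On $\cZ$ the commutator $\cK=[\cT,\cP]$ has the form
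\begin{equation}\label{K}
\cK=\sum_{|\alpha|=2}G(Z)\partial^\alpha+\sum_{|\alpha|\le1}\big(G(Z)\nabla Z+G(Z)\big)\partial^\alpha .
\end{equation}
Consequently $K=h^2\cK$ satisfies $\|Kf\|\le C(y)\|f\|_{2,h}$, and
\begin{equation}\label{TQ}
[\cT,Q_j]=\sum_{i=0}^{m-1}(1-\cR)^i\,\cR K\cR\,(1-\cR)^{m-1-i}\quad\text{on }\cZ.
\end{equation}
\end{lem}

\begin{proof}
Write $\cT=\partial_t+\sum_iB_i(V)\partial_i$. Then
\[
\cK=\sum_\alpha(\cT p_\alpha)\partial^\alpha+\sum_{\alpha,i}[B_i,p_\alpha]\partial_i\partial^\alpha-\sum_{\alpha,i}p_\alpha[\partial^\alpha,B_i]\partial_i ,
\]
where $\cT$ acts on the columns of $p_\alpha$. For $|\alpha|=2$ we have $[B_i,p_\alpha]=0$, because $\cB$ acts only in the block $(q,u,H)$, on which $\Gamma$ is scalar. So the last two sums have the form \eqref{K}. Since $D_t\partial^\beta S=-[\partial^\beta,u\cdot\nabla]S$, the same is true of all the terms $(D_tp_\alpha)\partial^\alpha$. It is also clear for $(\cB p_\alpha)\partial^\alpha$ when $\alpha\ne0$.

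Only $\cB p_0$ could contain third derivatives. The nonzero columns of $p_0$ are the velocity fields $\cP_2e_i$, where $e_i$ are the constant basis vectors. The operator $\cB$ acts on velocity fields only through $\dv$ and $H\cdot\nabla$. Now $\dv\cP_2e_i=0$, and for $|\beta|=2$,
\[
H\cdot\nabla\partial^\beta S=\partial^\beta(\varrho\Theta)-[\partial^\beta,H\cdot\nabla]S=G(Z)\nabla Z+G(Z).
\]
This proves \eqref{K}. On smooth functions the computation is valid in the sense of distributions, because $Z$ is bounded, $\nabla_{t,x}Z\in C([0,T];L^\nu)$, and no product contains more than one differentiated factor $Z$. It extends to $\cZ$ by density, as an identity in $H^{-1}$.

The bound on $K$ follows from \eqref{mult}. Apply $\cR$ to $\cT(1+P)\cR g=(1+P)\cT\cR g+K\cR g$. This gives $[\cT,1-\cR]=\cR K\cR$, and hence \eqref{TQ}.
\end{proof}

To measure errors we use
\[
\delta_j(f)=\sum_{l\le j}2^{-2m(j-l)}\|\Delta_lf\|+\sum_{l>j}2^{2(l-j)}\|\Delta_lf\| .
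\]
For every fixed $n\ge2m$ and all admissible $\omega$,
\begin{equation}\label{delta}
\|f-J_jf\|_{2,h}+h^n\|J_jf\|_n\le C\delta_j(f),\qquad\sum_j\omega_j^2\delta_j(f)^2\le C\|f\|_\omega^2 .
\end{equation}
The second bound is Young's inequality for sequences, since $2<s$ and $s+1<2m$.

\begin{lem}\label{key}
{\rm(a)} If $f\in L^2$ has spectrum in $\{|\xi|\le2/h\}$, then
\[
\|Q_jf\|\le C(\|S\|_Y)\big(h^{2m}\|f\|_{2m}+\|f\|_\infty\delta_j(S)\big).
\]
{\rm(b)} We have $\|[\cT,Q_j]V\|\le C(y)\delta_j(V)$.
\end{lem}

\begin{proof}
By an expression of weight at most $n$ in a function $U$ we mean a finite sum $F[U]$ of terms $G(U)\partial^{\alpha_1}U\cdots\partial^{\alpha_l}U$, where $l\ge1$ and $\sum|\alpha_i|\le n$. If $U$ has spectrum in $\{|\xi|\le2/h\}$, the Bernstein and Gagliardo--Nirenberg inequalities give
\begin{equation}\label{moser}
\|F[U]\|_\infty\le C(\|U\|_\infty)h^{-n},\qquad\|F[U]\|\le C(\|U\|_\infty)\|U\|_n .
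\end{equation}

Put $\tilde V=J_jV$ and $\tilde Z=J_jZ$. Define $\tilde P$ and $\tilde K$ from $P$ and $K$ by substituting $\tilde V$ for $V$ in the coefficients of \eqref{P} and \eqref{K}. We have $\|\partial^\beta(V-\tilde V)\|\le Ch^{-|\beta|}\delta_j(V)$ for $|\beta|\le2$, and $\|\nabla^2\tilde V\|_\infty\le Ch^{-1}\|\nabla V\|_\infty$. The same bounds hold for $S$ alone. Estimating the differences of the coefficients in $L^2$, we get
\begin{align}
\|(P-\tilde P)g\|&\le C(\|S\|_Y)\,\delta_j(S)\sum_{|\alpha|\le2}h^{|\alpha|}\|\partial^\alpha g\|_\infty,\label{dP}\\
\|(K-\tilde K)g\|&\le C(y)\,\delta_j(V)\big(\|g\|_{W^{1,\infty}}+h\|\nabla^2g\|_\infty\big).\label{dK}
\end{align}
We shall iterate the identity
\begin{equation}\label{neumann}
(1-\cR)g=\cR\tilde Pg+\cR(P-\tilde P)g .
\end{equation}

(a) By homogeneity assume $\|f\|_\infty=1$. The function $\tilde P^nf$ is $h^{2n}$ times an expression of weight at most $2n$ in $(J_jS,f)$. By \eqref{moser} and \eqref{dP}, $\|(P-\tilde P)\tilde P^nf\|\le C\delta_j(S)$. Using \eqref{neumann} $m$ times, we get $\|Q_jf-\cR^m\tilde P^mf\|\le C\delta_j(S)$. Finally $\|\tilde P^mf\|\le Ch^{2m}\|(J_jS,f)\|_{2m}$ by \eqref{moser}, and \eqref{delta} gives (a).

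(b) Write $\delta=\delta_j(V)$; constants now depend on $y$. Call $\tilde P^n\tilde V$ a \emph{pure word} of length $n\ge0$. Call $\tilde P^l\tilde K\tilde P^{n-1-l}\tilde V$, $0\le l<n$, a \emph{mixed word} of length $n$. Only lengths bounded in terms of $m$ will occur.

By \eqref{P} and \eqref{K}, a word of length $1$ is $h^2$ times an expression of weight at most $1$ in $\tilde Z$. Each further factor raises the weight by at most $2$. So a word of length $n\ge1$ is $h^{2n}$ times an expression of weight at most $2n-1$ in $\tilde Z$. By \eqref{moser} and \eqref{delta}, every word $g$ satisfies
\begin{equation}\label{word}
\|g\|_{W^{1,\infty}}+h\|\nabla^2g\|_\infty\le C,\qquad\text{and}\quad\|g\|\le C\delta\ \text{ if its length is at least }m.
\end{equation}
Iterate \eqref{neumann} and use \eqref{dP}, \eqref{word} and Lemma \ref{res}. For every word $g$ we obtain
\[
\Big\|\cR g-\sum_{l=0}^{m-1}(-\tilde P)^lg\Big\|_{2,h}\le C\delta .
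\]
Together with \eqref{dK}, this shows the following, up to errors $O(\delta)$ in $L^2$.
\begin{itemize}
\item $\cR$ maps a word of length $n$ to a combination of words of the same kind and of length at least $n$.
\item $1-\cR$ maps it to a combination of words of the same kind and of length at least $n+1$.
\item $K\cR$ maps a pure word of length $n$ to a combination of mixed words of length at least $n+1$.
\end{itemize}
These three operators are bounded on $L^2$, so errors remain $O(\delta)$. Also $V=\tilde V+O(\delta)$. Hence each term of \eqref{TQ}, applied to $V$, is a combination of words of length at least $m$, up to $O(\delta)$. Now \eqref{word} gives (b).
\end{proof}

\begin{lem}\label{equiv}
Let $\omega$ be as in Theorem \ref{apriori}, and let $\cN^2=\|V\|^2+\sum_j\omega_j^2\|Q_jV\|^2$. Let $\cN_S^2$ be the contribution of the component $S$ to this sum. Then
\[
\cN\le C(y)\|V\|_\omega,\qquad\|S\|_\omega\le C\cN_S,\qquad\|V\|_\omega\le C(\|S\|_Y)(1+\|V\|_\infty)\cN .
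\]
\end{lem}

\begin{proof}
The first bound follows from Lemma \ref{key}(a) with $f=J_jV$ and from \eqref{delta}. The second holds because $Q_j$ acts on $S$ as the multiplier $(h^2|\xi|^2/(1+h^2|\xi|^2))^m$. In the proof of the third, constants depend only on $\|S\|_Y$.

Let $g\neq0$ have spectrum in $\{1/2\le h|\xi|\le2\}$, and let $\mu_g$ be its normalized spectral measure for $P$. For small $h$, \eqref{garding} and \eqref{P} give $\int\lambda\,d\mu_g\ge c$ and $\int\lambda^2d\mu_g\le C$. By the Cauchy--Schwarz inequality, $\mu_g([c/2,\infty))\ge c^2/(4C)$. Therefore $\|g\|\le C\|Q_jg\|$ for large $j$.

Since $\Gamma$ is Lipschitz, $[\Delta_j,\Gamma]$ has norm $O(h)$ on $L^2$. By \eqref{P}, $\|[\Delta_j,P]f\|\le Ch\|f\|_{2,h}$. Hence $[\Delta_j,\cR]=-\cR[\Delta_j,P]\cR$ and $[\Delta_j,Q_j]$ have norm $O(h)$ on $L^2$.

Let $j\ge j_0\ge n\ge2$, with $j_0$ large. Split $V=V'+V''$ with $V'=J_{j-n}V$. Then $\Delta_jV=\Delta_jV''$, and by Lemma \ref{key}(a),
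\begin{align*}
\|\Delta_jV\|&\le C\|Q_j\Delta_jV''\|\le C\big(\|Q_jV\|+\|Q_jV'\|+h\|V''\|\big)\\
&\le C\big(\|Q_jV\|+\|V\|_\infty\delta_j(S)+(2^{-2mn}+2^{-j_0})\delta_{j-n}(V)\big),
\end{align*}
with $C$ independent of $n$ and $j_0$. Since $\omega_j\le2^{(s+1)n}\omega_{j-n}$, summation gives
\[
\|V\|_\omega\le C_{j_0}\|V\|+C\cN+C\|V\|_\infty\|S\|_\omega+C2^{(s+1)n}(2^{-2mn}+2^{-j_0})\|V\|_\omega .
\]
Choose $n$ and then $j_0$ so large that the last term is absorbed, and use the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
Let $W=\operatorname{diag}(a,rI_d,\kappa I_d,1,1)$. Since $D_tS=0$ and $D_t(\e q)=-a^{-1}\dv u$, we have $|D_tW|+|\nabla W|\le C(y)$. Moreover
\[
W(\cB+\e^{-1}\cA)f\cdot f=\e^{-1}\dv(f_qf_u)+\kappa\sum_iH_i\dv(f_{H,i}f_u)-\kappa H\cdot\nabla(f_u\cdot f_H).
\]
Integrating by parts, we get for all $f\in\cZ$
\begin{equation}\label{L2}
\frac d{dt}\langle Wf,f\rangle\le C(y)\|f\|\big(\|f\|+\|(\cT+\e^{-1}\cA)f\|\big).
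\end{equation}
Define
\[
\cE=\langle WV,V\rangle+\sum_j\omega_j^2\langle WQ_jV,Q_jV\rangle .
\]
Lemma \ref{equiv} gives \eqref{E1}. By \eqref{sys} and Lemma \ref{res}, $(\cT+\e^{-1}\cA)Q_jV=[\cT,Q_j]V$. Apply \eqref{L2} to $V$ and to each $Q_jV$, integrate in time and sum. By Lemma \ref{key}(b), \eqref{delta} and \eqref{E1}, we get $\cE(t)\le\cE(0)+\int_0^tC(y)\cE\,d\tau$. This proves \eqref{E2}.

The weight of $S$ in $W$ is $1$, so $\|S\|_s\le C\cE^{1/2}$. If $\e\|q\|_\infty\le1$, it follows that $\cN\le C(\cE)$. Lemma \ref{equiv} then gives
\[
\|V\|_s\le C(\cE)(1+\|V\|_\infty)\le C(\cE)\big(1+\cN^{1-d/(2s)}\|V\|_s^{d/(2s)}\big).
\]
Young's inequality yields \eqref{E3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)}]
Take $\omega_j=2^{js}$. By \eqref{hyp} and \eqref{E1}, $\cE(0)\le K_0$ for some $K_0=K_0(M_0)$. Let $M=\Phi(2K_0)+1$. As long as $\|V\|_s\le M$, we have $\e\|q\|_\infty\le1$ for $\e\le\e_0(M)$, and $\cE(t)\le K_0e^{C(M)t}$. If $e^{C(M)T}\le2$, then \eqref{E3} improves the bound to $\|V\|_s\le M-1$ for $t\le T$. By continuity the solution exists on $[0,T]$ with this bound. Since $H\cdot\nabla S=\varrho\Theta$, \eqref{bound} follows.
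\end{proof}

\section{Incompressible limit}

We first prove convergence on any interval on which the solutions are bounded.

\begin{prop}\label{conv}
Let the data be as in Theorem \ref{main}{\rm(ii)}. Suppose that, along a sequence $\e\to0$, the solutions exist and satisfy \eqref{bound} on some interval $[0,T]$. Then \eqref{lim} has a unique solution in $L^\infty(0,T;H^s)$ with data $(S_0,\Pi_{S_0}u_0,H_0)$. Along the sequence, \eqref{slow} and \eqref{fast} hold, and
\begin{equation}\label{Yconv}
V^\e\to\bar V:=(0,v,\bar H,\bar S,\bar H\cdot\nabla\bar S)\quad\text{in }L^1(0,T;Y).
\end{equation}
\end{prop}

We need three lemmas. Let $\mathbb P=\Pi_0$ be the Leray projection.

\begin{lem}\label{proj}
Let $S,S_1,S_2$ range over a bounded subset of $H^s$.

{\rm(a)} $\Pi_S$ is uniformly bounded on $H^\sigma$ for $0\le\sigma\le s$.

{\rm(b)} Let $v_1,v_2$ be divergence free and bounded in $H^s$, and let $m_i=\mathbb P(r_0(S_i)v_i)$. Then $\|v_1-v_2\|\le C(\|m_1-m_2\|+\|S_1-S_2\|)$.

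{\rm(c)} Let $w$ be bounded in $H^s$ with $\cu(r_0(S)w)=0$. For every $\delta>0$ there is $C_\delta$ such that $\|w\|_\infty\le\delta+C_\delta\|\dv w\|_\infty$.
\end{lem}

\begin{proof}
(a) The field $w=u-\Pi_Su$ satisfies $\|w\|\le C\|u\|$ and
\begin{equation}\label{divcurl}
\dv w=\dv u,\qquad\cu w=-\nabla\log r_0(S)\wedge w .
\end{equation}
Functions in $H^{s-1}$ are multipliers of $H^{\sigma-1}$ for $1\le\sigma\le s$. So $\|w\|_\sigma\le C(\|u\|_\sigma+\|w\|_{\sigma-1})$ in this range. This proves (a) for $\sigma=1$, then for $0\le\sigma\le1$ by interpolation, and then for all $\sigma\le s$ by induction.

(b) With $z=v_1-v_2$ we have $\langle r_0(S_1)z,z\rangle=\langle m_1-m_2,z\rangle-\langle(r_0(S_1)-r_0(S_2))v_2,z\rangle$.

(c) Otherwise there are bounded sequences $S_n,w_n$ as in the statement, and points $x_n$, with $\|\dv w_n\|_\infty\to0$ and $|w_n(x_n)|\ge\delta$. Translate $x_n$ to the origin. A subsequence converges in $C^1_{\rm loc}$ to a pair $S,w\in H^s$ with $\dv w=0$, $\cu(r_0(S)w)=0$ and $w(0)\ne0$. But the first two relations give $\langle r_0(S)w,w\rangle=0$.
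\end{proof}

For a time-independent $S\in H^s$ put
\[
L=\begin{pmatrix}0&\dv\\ \nabla&0\end{pmatrix},\qquad E=\operatorname{diag}(a_0(S),r_0(S)I_d),\qquad A_S=E^{-1}L .
\]
With domain $\{f\in L^2:Lf\in L^2\}$, the operator $A_S$ is skew-adjoint on $L^2(E\,dx)$. We use the following published results.

\begin{itemize}
\item \emph{Absence of positive eigenvalues} (a special case of \cite[Theorem 3]{KT}). Let $d\ge2$, $\lambda>0$, $U_1\in L^{(d+1)/2}(\R^d)$, and $U_2\in L^\infty$ with $|x|U_2(x)\to0$ at infinity. If $\psi\in H^1$ and $-\Delta\psi-\lambda\psi=(U_1+U_2)\psi$, then $\psi=0$.
\item \emph{RAGE theorem} \cite[Theorem 5.8]{CFKS}. Let $A$ be skew-adjoint, $P_c$ the projection onto its continuous subspace, and $\mathcal C$ a compact operator into a Hilbert space. Then $\Lambda^{-1}\int_0^\Lambda\|\mathcal Ce^{-\tau A}P_cf\|^2d\tau\to0$ as $\Lambda\to\infty$, uniformly for $\|f\|\le1$.
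\item \emph{Strichartz estimate} \cite[Chapter 8]{BCD}. For $d\ge2$, $\|e^{\pm i\tau|D|}J_jf\|_{L^8(\R\times\R^d)}\le C_j\|f\|$.
\end{itemize}

\begin{lem}\label{eig}
Let $S\in H^s$. If $d=2$, assume that $S$ satisfies \eqref{two}. Then $A_S$ has no nonzero eigenvalue.
\end{lem}

\begin{proof}
Let $A_S(q,u)=i\tau(q,u)$ with $\tau\ne0$. Then $q\in H^1$ and $\dv(r_0^{-1}\nabla q)+\tau^2a_0q=0$. So $\psi=r_0^{-1/2}q\in H^1$ solves
\[
-\Delta\psi-\tau^2\psi=U\psi,\qquad U=\tau^2(a_0r_0-1)-r_0^{1/2}\Delta(r_0^{-1/2}).
\]
The potential $U$ is a combination of $S$, $\Delta S$ and $|\nabla S|^2$ with bounded coefficients. Hence $U\in L^2\cap L^\nu$. If $d\ge3$, then $2\le(d+1)/2<\nu$, so $U\in L^{(d+1)/2}$. If $d=2$, then $U=U_1+U_2$ as required, by \eqref{two} and $\nabla S\in L^3$. In both cases $\psi=0$. Thus $q=0$ and $u=(i\tau r_0)^{-1}\nabla q=0$.
\end{proof}

\begin{lem}\label{decay}
Let $S$ be as in Lemma \ref{eig}. Fix $j$ and put $\cJ=J_jL$. Then
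\[
\gamma_S(\Lambda):=\sup_{\|f\|\le1}\frac1\Lambda\int_0^\Lambda\|\cJ e^{-\tau A_S}f\|_{L^\infty(\R^d)}\,d\tau\to0\quad\text{as }\Lambda\to\infty .
\]
\end{lem}

\begin{proof}
Write $A=A_S$ and fix $\Lambda_0\ge1$. Since $L^3=\Delta L$,
\begin{equation}\label{free}
Le^{-\tau L}=\cos(\tau|D|)L-\sin(\tau|D|)|D|^{-1}L^2 .
\end{equation}
The Strichartz, Bernstein and H\"older inequalities give
\begin{equation}\label{str}
\int_0^{\Lambda_0}\|\cJ e^{-\tau L}f\|_\infty\,d\tau\le C\Lambda_0^{7/8}\|f\|.
\end{equation}
The operator $\cJ e^{-\tau L}$ is convolution with a matrix $k_\tau$, which is bounded in the Schwartz class for $0\le\tau\le\Lambda_0$. For $f$ in the domain of $A$,
\[
\cJ e^{-\tau A}f-\cJ e^{-\tau L}f=\int_0^\tau k_{\tau-\tau'}*\big((I-E^{-1})Le^{-\tau'A}f\big)\,d\tau' .
\]
Integrate $L$ by parts. For $\tau\le\Lambda_0$, the right side at a point $x$ is at most
\[
C\Lambda_0\sup_{0\le\tau'\le\Lambda_0}\|k_{\tau'}(x-\cdot)(I-E^{-1})\|_1\,\|f\| .
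\]
This bound extends to all $f\in L^2$. The supremum tends to $0$ as $|x|\to\infty$, because $I-E^{-1}\in H^1$. So there is a ball $B$, depending on $\Lambda_0$, such that \eqref{str} holds with $e^{-\tau A}$, $L^\infty(\R^d\setminus B)$ and $C+1$ in place of $e^{-\tau L}$, $L^\infty$ and $C$. Apply this to $e^{-n\Lambda_0A}f$ for $n=0,1,\dots$. We obtain
\[
\frac1\Lambda\int_0^\Lambda\|\cJ e^{-\tau A}f\|_{L^\infty(\R^d\setminus B)}\,d\tau\le C\Lambda_0^{-1/8}\|f\|\qquad(\Lambda\ge\Lambda_0),
\]
with $C$ independent of $\Lambda_0$.

The map $\cJ:L^2\to H^d(B)\subset L^\infty(B)$ is compact and vanishes on $\ker A$. By Lemma \ref{eig}, $\cJ=\cJ P_c$. So the contribution of $B$ tends to zero by the RAGE theorem. Hence $\limsup_{\Lambda\to\infty}\gamma_S(\Lambda)\le C\Lambda_0^{-1/8}$, and $\Lambda_0$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{conv}]
We may pass to subsequences, since the limit is shown to be unique in Step 4.

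\emph{Step 1: entropy and magnetic field.} The function $f^\e=(S^\e,H^\e)$ is bounded in $H^s$, its time derivative is bounded in $H^{s-1}$, and $|D_tf^\e|\le C|f^\e|$. With $\vartheta_\lambda=1-\varphi(x/\lambda)$ we get
\[
\frac d{dt}\|\vartheta_\lambda f^\e\|^2\le C\|\vartheta_\lambda f^\e\|^2+C/\lambda .
\]
The data converge in $L^2$, so $\|\vartheta_\lambda f^\e\|\to0$ as $\lambda\to\infty$, uniformly in $t$ and $\e$. By the theorems of Rellich and Arzel\`a--Ascoli, a subsequence of $f^\e$ converges to some $(\bar S,\bar H)$ in $C([0,T];L^2)$. By interpolation it converges in $C([0,T];H^{s'})$ for $s'<s$. Since $\varrho^\e\to1$ uniformly and $\Theta^\e$ is bounded in $H^s$, also $\Theta^\e\to\bar H\cdot\nabla\bar S$ in these spaces.

We may assume $u^\e\rightharpoonup v$ weakly-$*$ in $L^\infty(0,T;H^s)$. Passing to the limit in \eqref{ertel}, \eqref{H} and \eqref{S}, we obtain all the equations of \eqref{lim} except the momentum equation. In particular $\bar S(t)=S_0\circ\Xi_t$, where the inverse flow $\Xi_t$ of $v$ preserves measure and $\Xi_t-\mathrm{id}\in H^s$.

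If $d=2$, then $\bar S(t)$ satisfies \eqref{two}. Indeed, the decomposition is preserved because $\Xi_t$ preserves measure and $\Xi_t-\mathrm{id}$ is bounded. Also
\[
\|\nabla^2\bar S(t)\|_{L^{3/2}}\le C\|\nabla\Xi_t\|_\infty^2\|\nabla^2S_0\|_{L^{3/2}}+C\|\nabla S_0\|_{L^6}\|\nabla^2\Xi_t\| .
\]
So in every dimension Lemma \ref{decay} applies to $\bar S(t)$ for each $t$.

\emph{Step 2: acoustic waves.} By \eqref{sys}, $z^\e=(q^\e,u^\e)$ satisfies $\e\partial_tz^\e+A_{S^\e}z^\e=O(\e)$ in $L^2$. Fix $t<T$ and $\Lambda$. Then $S^\e(t+\e\tau)\to\bar S(t)$ in $L^\infty$, uniformly for $\tau\in[0,\Lambda]$. As $z^\e$ is bounded in $H^1$, Duhamel's formula gives
\[
\sup_{0\le\tau\le\Lambda}\|z^\e(t+\e\tau)-e^{-\tau A_{\bar S(t)}}z^\e(t)\|\to0 .
\]
Let $g^\e(t)=\|\cJ z^\e(t)\|_\infty$, extended by zero for $t>T$. These functions are uniformly bounded, and we have shown that
\[
g_\Lambda(t):=\limsup_{\e\to0}\frac1\Lambda\int_0^\Lambda g^\e(t+\e\tau)\,d\tau\le C\gamma_{\bar S(t)}(\Lambda).
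\]
Averaging in $\tau$ changes $\int_0^Tg^\e dt$ by $O(\e\Lambda)$. So Fatou's lemma gives $\limsup\int_0^Tg^\e dt\le\int_0^Tg_\Lambda\,dt$. The right side tends to zero as $\Lambda\to\infty$, by dominated convergence.

Thus $J_jLz^\e\to0$ in $L^1(0,T;L^\infty)$ for each $j$. Since $Lz^\e$ is bounded in $H^{s-1}$ and $s-1>d/2$, it follows that $(\dv u^\e,\nabla q^\e)\to0$ in $L^1(0,T;L^\infty)$. Put $w^\e=u^\e-v^\e$. Lemma \ref{proj}(a),(c) and the inequality $\|q\|_\infty\le C\|q\|^{2/(d+2)}\|\nabla q\|_\infty^{d/(d+2)}$ show that $(q^\e,w^\e)\to0$ in $L^1(0,T;L^\infty)$. For some $\theta>0$ and all $j$,
\[
\|f\|_Y\le C_j\|f\|^{2/\nu}\|f\|_\infty^{1-2/\nu}+C2^{-j\theta}\|f\|_s .
\]
Therefore
\begin{equation}\label{ac}
(q^\e,w^\e)\to0\quad\text{in }L^\ell(0,T;Y)\text{ for all }\ell<\infty .
\end{equation}
This contains \eqref{fast}.

\emph{Step 3: the incompressible velocity.} Let $r^\e_0=r_0(S^\e)$ and $m^\e=\mathbb P(r_0^\e u^\e)=\mathbb P(r_0^\e v^\e)$. Write $r_0^\e v^\e=m^\e+\nabla\psi^\e$. Equations \eqref{u} and \eqref{S} give
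\[
D_t(r_0u)+\e^{-1}\nabla q=-r_0r_1\nabla q+\frac{r_0\kappa}r\big(H\cdot\nabla H-\tfrac12\nabla|H|^2\big).
\]
Here $|r_1|\le C|q|$ and $r_0\kappa/r=1+O(\e)$. Apply $\mathbb P$ and use Step 1 and \eqref{ac}. This gives
\begin{equation}\label{m}
\partial_tm^\e+\mathbb P\big(v^\e\cdot\nabla(r_0^\e v^\e)\big)=\mathbb P(\bar H\cdot\nabla\bar H)+o(1)\quad\text{in }L^1(0,T;L^2).
\end{equation}
Let $[f]=f^\e-f^{\e'}$. The difference of the convection terms is
\[
[v]\cdot\nabla(r_0^{\e'}v^{\e'})+v^\e\cdot\nabla[m]+\nabla(v^\e\cdot\nabla[\psi])-\sum_i\partial_i[\psi]\nabla v^\e_i .
\]
The two middle terms are orthogonal to $[m]$. By Lemma \ref{proj}(b), $\|[v]\|+\|\nabla[\psi]\|\le C(\|[m]\|+\|[S]\|)$. Hence
\[
\|[m](t)\|\le C\int_0^t\|[m]\|\,d\tau+o(1)\quad\text{as }\e,\e'\to0 .
\]
By Gronwall's lemma, $m^\e$ and $v^\e$ are Cauchy in $C([0,T];L^2)$. By \eqref{ac} the limit of $v^\e$ is $v$, and $v(0)=\Pi_{S_0}u_0$ by Lemma \ref{proj}(b). Interpolation gives \eqref{slow}, and \eqref{Yconv} follows from \eqref{ac}. The limit of \eqref{m} is the momentum equation in \eqref{lim}.

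\emph{Step 4: uniqueness.} Consider any solution of \eqref{lim} in $L^\infty(0,T;H^s)$. Then $\bar S$ and $\mathbb P(r_0v)$ are Lipschitz in time with values in $L^2$, and so is $v$ by Lemma \ref{proj}(b). Hence
\[
\partial_tv=\Pi_{\bar S}(r_0^{-1}\bar H\cdot\nabla\bar H-v\cdot\nabla v)\in L^\infty(0,T;H^{s-1}),
\]
and in particular $\partial_tv$ is bounded. For two solutions put
\[
\mathcal D=\int r_0(\bar S_1)|v_1-v_2|^2+|\bar H_1-\bar H_2|^2+|\bar S_1-\bar S_2|^2\,dx .
\]
In $\mathcal D'$ the pressure drops out, and the two terms in which $\bar H_1\cdot\nabla$ acts on a difference cancel. All other terms are at most $C\mathcal D$. So $\mathcal D(0)=0$ implies $\mathcal D\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)} and {\rm(iii)}]
Let $T^*$ be the supremum of the times $T$ for which \eqref{lim} has a solution in $L^\infty(0,T;H^s)$ with the given data. By part (i) and Proposition \ref{conv}, $T^*>0$. Fix $T<T^*$. The function $\bar H\cdot\nabla\bar S$ is transported by $v$, and its initial value lies in $H^s$ by \eqref{hyp}. So $\bar V\in L^\infty(0,T;H^s)$. Take $\omega_j=2^{js}$ and $K_0$ as in the proof of (i), and set
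\[
K_1=2K_0\exp\int_0^TC_*(\|\bar V(t)\|_Y)\,dt,\qquad M=\Phi(K_1)+1 .
\]
For small $\e$, let $T_\e\le T$ be the largest time such that the solution exists on $[0,T_\e]$ with $\|V^\e\|_s\le M$.

Suppose that $T_\e<T$ along a sequence $\e\to0$. Then $\|V^\e(T_\e)\|_s=M$, and we may assume $T_\e\to T'$. Proposition \ref{conv} applies on $[0,T'']$ for every $0<T''<T'$. The functions $C_*(\|V^\e\|_Y)$ are uniformly bounded on $[0,T_\e]$, so \eqref{Yconv} gives
\[
\int_0^{T_\e}C_*(\|V^\e\|_Y)\,dt\to\int_0^{T'}C_*(\|\bar V\|_Y)\,dt .
\]
This also holds if $T'=0$. By \eqref{E2}, $\cE(T_\e)\le K_1$ for small $\e$. Then \eqref{E3} gives $\|V^\e(T_\e)\|_s\le M-1$, a contradiction. Hence $T_\e=T$ for small $\e$. Proposition \ref{conv} now proves (ii), except for the continuity of the limit in $H^s$.

Under the hypothesis of (iii), $V^\e(0)$ converges in $H^s$. Given a sequence $\e\to0$, we can therefore choose an admissible $\omega$ with $2^{-js}\omega_j\to\infty$ and $\sup_\e\|V^\e(0)\|_\omega<\infty$. Apply \eqref{E1} and \eqref{E2} to the admissible weights $\min(\omega_j,n2^{js})$, and let $n\to\infty$. Since $y$ is bounded, we get $\sup_{\e,t}\|V^\e(t)\|_\omega<\infty$. Thus $\|(1-J_j)V^\e(t)\|_s\to0$ as $j\to\infty$, uniformly in $\e$ and $t$. In particular $S^\e$ and $H^\e$ converge in $C([0,T];H^s)$.

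It follows that the functions $\nabla\log r_0(S^\e(t))$ lie in a compact subset of the algebra $H^{s-1}$. Since $w^\e$ is bounded in $H^s$, the right sides of \eqref{divcurl} have uniformly small high-frequency parts in $H^{s-1}$. Hence $\|(1-J_j)w^\e\|_s\to0$ uniformly, and the same holds for $v^\e=u^\e-w^\e$. With the convergence in $L^2$, this proves (iii). Applying (iii) to the fixed data $(S_0,0,u_0,H_0)$ shows that $(\bar S,v,\bar H)\in C([0,T];H^s)$.
\end{proof}

\section{Loss of uniform regularity}

\begin{proof}[Proof of Theorem \ref{counter}]
Put
\[
\eta=|\log\e|^{-1},\qquad N=(\eta\e)^{-1},\qquad\mu=\eta N^{-k}.
\]
Fix a real nonzero $\chi\in C_c^\infty(B_1)$ and a divergence-free field $\mathbf h\in C_c^\infty(B_3)$ equal to $e_1$ on $B_2$. We take
\begin{gather*}
S_0^\e=\mu\chi(x)\cos(Nx_1),\qquad q_0^\e=0,\qquad u_0^\e=\nabla\phi,\qquad H_0^\e=\eta\mathbf h,\\
\phi(x)=\eta\e^{-1/2}\int_{||\xi|-1|<\e}\xi_2\sin(x\cdot\xi)\,d\xi .
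\end{gather*}
These data are $O(\eta)$ in $H^k$; for $\phi$ this is Plancherel's theorem. So $\|V(0)\|_{k-1}\le C\eta$, where we again drop the superscript $\e$.

Apply \eqref{E1} and \eqref{E2} with $s=k-1$. As long as $\|V\|_{k-1}\le1$, they give $\|V(t)\|_{k-1}\le Ce^{Ct}\eta$. Hence for small $\e$ the solution exists on $[0,1]$, belongs to $C([0,1];H^k)$, and satisfies $\|V\|_{k-1}\le C\eta$. Let $X(t,x)$ be the flow of $u$. The transport estimates give
\begin{equation}\label{small}
|X-x|+|\nabla X-I|\le C\eta,\qquad\|S(t)\|_{k-1}\le C\eta/N\le C\eta\e .
\end{equation}

\emph{Step 1: the sound wave.} By \eqref{sys} and \eqref{small}, $z=(q,u)$ solves $\partial_tz+\e^{-1}Lz=F$ with $\|F\|_1\le C\eta^2$. The first component of $e^{-tL/\e}z(0)$ is $q_*=|D|\sin(t|D|/\e)\phi$. We use the local energy estimate \cite[Lemma 2.2]{SS}
\[
\int_\R\|e^{\pm i\tau|D|}f\|_{L^2(B_2)}^2\,d\tau\le C\|f\|^2 .
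\]
With \eqref{free}, Duhamel's formula and Minkowski's inequality, it gives
\[
\|\nabla(q-q_*)\|_{L^2((0,1)\times B_2)}\le C\sqrt\e\int_0^1\|F\|_1\,dt\le C\eta^2\sqrt\e .
\]
Computing $\nabla q_*$ in polar coordinates, we conclude that
\begin{equation}\label{sound}
\nabla q=\eta\sqrt\e\,\Big\{\frac{2\sin t}t\,\sin\frac t\e\;\Psi(x)+o(1)\Big\}\quad\text{in }L^2((0,1)\times B_2),
\end{equation}
where $\Psi(x)=\int_{\mathbb S^{d-1}}\theta_2\,\theta\cos(x\cdot\theta)\,d\theta$. The component $\Psi_2$ is positive on $B_1$.

\emph{Step 2: the Alfv\'en wave.} Let $\rot f=\partial_1f_2-\partial_2f_1$. Divide \eqref{u} by $r$, and apply $\rot$ to it and to the equation for $b$ in \eqref{ertel}. We get
\begin{gather*}
D_t\rot u=b\cdot\nabla\Big(\frac{\kappa\varrho}r\rot H\Big)+\Sigma+\mathcal Q,\qquad D_t\rot b=b\cdot\nabla\rot u+\mathcal Q,\\
\Sigma=\frac{\partial_Sr}{\e r^2}\,(\partial_1S\,\partial_2q-\partial_2S\,\partial_1q).
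\end{gather*}
Here $\mathcal Q$ denotes quadratic forms in $\nabla(S,q,u,H)$ whose coefficients are smooth in $(\e,S,q,u,H)$ up to $\e=0$. So $\Omega=\rot(u+b)$ satisfies
\begin{equation}\label{alfven}
(D_t-b\cdot\nabla)\Omega=\Sigma+b\cdot\nabla\mathcal G+\mathcal Q,
\end{equation}
where
\[
\mathcal G=\Big(\frac{\kappa\varrho}r-\frac1\varrho\Big)\rot H-H_2\partial_1\varrho^{-1}+H_1\partial_2\varrho^{-1}.
\]
The factor in parentheses vanishes at $(S,\e q)=0$, so it is $O(\e)$ in $H^{k-1}$ by \eqref{small}. Also $\varrho^{-1}-1=\e q\,G(S,\e q)$. Let $k-1<\sigma\le k$ and $n(t)=\|(S,q,u,H)(t)\|_{H^\sigma(B_3)}$. The solution is bounded in $W^{1,\infty}$. After a cutoff, the product and composition estimates therefore give
\begin{equation}\label{err}
\|(\Omega,\ \mathcal Q,\ \e^{-1}\mathcal G)(t)\|_{H^{\sigma-1}(B_2)}\le Cn(t).
\end{equation}

\emph{Step 3: the resonance.} Fix a nonzero $\zeta\in C_c^\infty(0,T)$ with $\zeta\ge0$. Set
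\[
\Upsilon=\zeta(t)\chi(x)e^{-i(Nx_1+t/\e)},\qquad \mathcal I=\iint(\Sigma\circ X)\,\Upsilon\,dx\,dt .
\]
By \eqref{ertel}, $b\circ X=b(0)\cdot\nabla X$, and $b(0)=\eta e_1$ on $B_1$. So on $B_1$, equation \eqref{alfven} becomes
\[
\Sigma\circ X=(\partial_t-\eta\partial_1)(\Omega\circ X)-\eta\partial_1(\mathcal G\circ X)-\mathcal Q\circ X .
\]
Insert this into $\mathcal I$ and integrate by parts. Since $\eta N=1/\e$, the operator $\partial_t-\eta\partial_1$ annihilates the phase of $\Upsilon$. The operator $\eta\partial_1$ produces at most a factor $1/\e$, which multiplies $\mathcal G$.

For $g$ supported in $B_1$ we have $|\int ge^{-iNx_1}dx|\le CN^{1-\sigma}\|g\|_{\sigma-1}$. Composition with $X(t)$ is uniformly bounded on $H^{\sigma-1}$, because $\sigma-1\le k-1$. Also $X(t,B_1)\subset B_{3/2}$. So \eqref{err} yields
\begin{equation}\label{upper}
|\mathcal I|\le CN^{1-\sigma}\int_0^Tn(t)\,dt .
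\end{equation}

We now compute $\mathcal I$ directly. From $S\circ X=S_0^\e$ and \eqref{small},
\[
(\nabla S)\circ X=-\mu N\{\chi\sin(Nx_1)e_1+o(1)\},\qquad\partial_Sr/r^2=r_0'(0)+o(1),
\]
uniformly. By \eqref{small}, formula \eqref{sound} also holds for $(\nabla q)\circ X$ in $L^2((0,1)\times B_1)$. The mean value of $e^{-i\theta}\sin\theta$ is $-i/2$. The Riemann--Lebesgue lemma in $t$ and in $x_1$ therefore gives
\[
\mathcal I=\frac{\mu N\eta}{\sqrt\e}\Big\{\frac{r_0'(0)}2\int\zeta(t)\frac{\sin t}t\,dt\int\chi^2\Psi_2\,dx+o(1)\Big\}.
\]
The constant in braces is not zero. Comparing with \eqref{upper}, we find
\[
\int_0^Tn(t)\,dt\ge c\,\eta^2\e^{-1/2}N^{\sigma-k}=c\,\eta^{2+k-\sigma}\,\e^{k-\sigma-1/2}.
\]
The right side tends to infinity when $\sigma>k-\frac12$.
\end{proof}

\begin{rem}
Data bounded in $H^k(\R^d)$, $k>d/2+2$, thus give solutions that are bounded in $H^{k-1}$, but in general not in $H^\sigma$ for $\sigma>k-\frac12$. We leave the range $k-1<\sigma\le k-\frac12$ open.

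On the torus $(\R/2\pi\mathbb Z)^d$ there is no such gap. Section 2, and hence Theorem \ref{main}(i), holds there with the same proof. In the construction above take $\phi=\eta\sin x_2$. Duhamel's formula and conservation of energy replace \eqref{sound} by $\nabla q=\eta\{\sin(t/\e)\cos(x_2)\,e_2+o(1)\}$. Steps 2 and 3 then give $\int_0^Tn\,dt\ge c\,\eta^{2+k-\sigma}\e^{k-\sigma-1}$, which tends to infinity for every $\sigma\in(k-1,k]$.
\end{rem}

\end{document}
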